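\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{subsection}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
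\newcommand{\bbX}{\mathbb X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{abstract}
Let $X$ be the compactification of a classical group by linear
relations. We prove that the closure in $X^k$ of the locus
$g_k\cdots g_1=1$ is a Cohen--Macaulay degeneracy locus, and we compute
its class. It follows that the product, for the group law, of
subvarieties meeting the boundary orbits properly is given by the
intersection product of a dual Grassmannian. This duality exchanges
spinor varieties and Lagrangian Grassmannians. The same method counts
the solutions of the inverse kinematics problem in every dimension: a
general arm in $\bbR^d$ with $d(d+1)/2$ hinges reaches a general
position in as many complex ways as the degree of the Lagrangian
Grassmannian of $\bbC^{2d}$. For $d=3$ this is the classical number $16$.
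\end{abstract}

\title[Products of subvarieties of classical groups]
{Products of subvarieties of classical groups and Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{section}{-1}

\section{Introduction}

This article establishes a B\'ezout theorem for the multiplication of
subvarieties of the groups $\GL(m)$, $\SO(m)$ and $\Sp(m)$.

\smallskip

There are two ways to combine general translates of subvarieties of a
connected reductive group $G$: one may intersect them, or multiply them.
Intersection is the product in the ring of conditions of De Concini and
Procesi \cite{DP85}, and much is known about it. Kazarnovskii
\cite{Ka87} computed the intersection numbers of hypersurfaces, and
Kiritchenko \cite{Ki06} expressed the Euler characteristic of their
intersections through Chern classes. With such enumerative questions in
view, Brion and Joshua \cite{BJ08} determined the equivariant Chow ring
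and the Chern classes of the wonderful symmetric varieties of minimal
rank, among them the wonderful compactifications of adjoint groups.

\smallskip

Multiplication leads to the following problem. Given subvarieties
$Z_1,\ldots,Z_k$ of $G$ whose dimensions add up to $n=\dim(G)$, and
general $g_1,\ldots,g_k\in G$, count the solutions of
$$
g_kz_k\cdots g_1z_1=1,\qquad z_i\in Z_i.
$$
For $k=2$ this is an intersection number. For tori, the answer is
provided by tropical elimination, see \cite{ST08}. For non-commutative
groups and $k\geq 3$, even small cases are hard, since multiplication
acquires a large base locus at infinity. The best known one concerns six
groups of rotations about lines of $\bbR^3$: it asks in how many ways a
robot arm with six revolute joints can put its hand in a given position.
The answer, $16$, was found numerically by Tsai and Morgan \cite{TM85}
and established by Primrose \cite{Pri86} and by Lee and Liang
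\cite{LL88}.

\smallskip

We take for $G$ a classical group acting on a space $V$. Sending an
element to its graph embeds $G$ as an open subset of a variety $X$ of
subspaces of $V\oplus V$, which is a Grassmannian, a spinor variety or a
Lagrangian Grassmannian. Put $X^\vee=X$ in the first case, and let
$X\mapsto X^\vee$ exchange the spinor variety and the Lagrangian
Grassmannian of the same dimension. Matching the Schubert bases gives
isomorphisms
$$
\cF:A_p(X)\to A^p(X^\vee).
$$
Theorem \ref{thm:prod} states that $\cF$ takes products for the group
law to intersection products, provided that the closures of the factors
meet all $G\times G$-orbits properly. Under that assumption, the above
equation has exactly
$$
\int_{X^\vee}\cF(\overline{Z_1})\cdots\cF(\overline{Z_k})
$$
solutions. Without it, this number is an upper bound. For $\GL(m)$,
$\SO(2r+1)$ and $\Sp(2r)$, the variety $X^\vee$ compactifies the
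Langlands dual group, so that factorizations in $G$ are counted by
intersection numbers in the ring of conditions of the dual group.

\smallskip

The group of Euclidean motions is not reductive, but the method extends
to its rotation subgroups. By Theorem \ref{thm:arm}, the inverse
kinematics problem for a general arm with $n=d(d+1)/2$ hinges in
$\bbR^d$ has
$$
2^{d(d-1)/2}\; n!\;\prod_{i=1}^d\frac{(i-1)!}{(2i-1)!}
$$
complex solutions. For $d=2,3,4,5$ this gives $2$, $16$, $768$,
$292864$. Hinged chains in arbitrary dimension are studied by Borcea and
Streinu in \cite{BS08}; to our knowledge, the number of solutions had
not been determined for $d\geq 4$. We also find the canonical class of
the configuration space of a closed chain on a sphere (Proposition
\ref{prop:can}).

\smallskip

The geometric result behind these counts is Theorem \ref{thm:class}.
The equation $g_k\cdots g_1=1$ says that two subspaces of
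$(V\oplus V)^k$ meet in dimension at least $\dim(V)$, and this condition
makes sense on the whole of $X^k$. We prove that it creates no component
at infinity. The class of the closure is therefore a polynomial in the
Chern classes of a direct sum of tautological bundles.

\smallskip

Several ingredients come from earlier work. The calculus of linear
relations as an extension of the classical groups is developed by
Neretin \cite{Ne96}. Compactifications of the multiplication map, aimed
at resolving singularities, were constructed by Lafforgue \cite{La99}
and Faltings \cite{Fa01}. Grassmannian compactifications are a standard
tool for counting in control theory, see \cite{BB81}. For $d=3$, the
spinor variety is Study's quadric, in which the sixteen solutions appear
as the intersection of two Segre varieties, see \cite{HPS07}. Writing a
space of sections as the intersection of two isotropic subspaces is an
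idea of Mumford \cite{Mu71}, which De Concini and Pragacz \cite{DPr95}
combined with Schur $P$-functions to study Prym varieties.

\smallskip

Our results do not cover the exceptional groups, and they give only an
inequality for subvarieties that meet the boundary orbits improperly.
Also, all sixteen solutions can be real when $d=3$ (see \cite{MD89}); we
do not know whether the analogous statement holds for $d\geq 4$.

\smallskip

Section 1 introduces $X$ and collects what we need on Schubert classes
and on the composition of relations. Section 2 contains the estimates at
infinity and the proof of Theorem \ref{thm:class}. The enumerative
consequences are drawn in Section 3.

\smallskip

We work over $\bbC$, and subvarieties are irreducible. We use
\cite{Fu98} for intersection theory and \cite{Ma95} for symmetric
functions. By Kleiman's theorem we mean the following result of
\cite{Kl74}: in a homogeneous space under a connected group, a general
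translate of a locally closed subvariety meets any given one properly,
and transversally if both are nonsingular.

\section{Preliminaries}

\subsection{The compactification by linear relations}
\label{subsec:rel}

Denote by $\LG_d$ the variety of Lagrangian subspaces of $\bbC^{2d}$,
and by $\OG_d$ one of the two families of maximal isotropic subspaces of
a non-degenerate quadratic space of dimension $2d+2$. Both have
dimension $d(d+1)/2$.

Let $V$ be a vector space of dimension $m\geq 2$. We consider three
cases; in the last two, $V$ carries a non-degenerate form $\beta$,
symmetric or alternating respectively.
$$
\begin{array}{c|c|c|c|c}
 & G & d & X & X^\vee\\ \hline
\text{(A)} & \GL(V) & & \Gr(m,2m) & \Gr(m,2m)\\
\text{(O)} & \SO(V) & m-1 & \OG_d & \LG_d\\
\text{(S)} & \Sp(V) & m & \LG_d & \OG_d
\end{array}
$$
Put $U:=V\oplus V$, with the form $\beta\oplus(-\beta)$ in cases (O) and
(S). A subspace of $U$, or of a direct sum of copies of $U$, is
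\emph{admissible} if it has half the dimension and, in cases (O) and
(S), is isotropic. We realize $X$ as the connected family of admissible
subspaces of $U$ that contains the diagonal $\Delta$. It is homogeneous
under the group $\widehat G=\GL(U)$, $\SO(U)$ or $\Sp(U)$, which
contains $G\times G$. Identifying $g$ with its graph $\{(v,gv)\}$ makes
$G$ an open subset of $X$. We call $X\setminus G$ the \emph{boundary},
and put
$$
n:=\dim(G)=\dim(X)=\dim(X^\vee).
$$

For an admissible $R\subset U$, let
$$
\ker R:=\{v~\vert~(v,0)\in R\},\qquad
\ind R:=\{v~\vert~(0,v)\in R\}.
$$
A point of $X$ lies in $G$ if and only if both spaces vanish. In case
(A), their dimensions classify the $G\times G$-orbits. In cases (O) and
(S), both spaces are isotropic, and the two projections of $R$ are their
orthogonals. So they have the same dimension, and $R$ amounts to an
isometry
\begin{equation}\label{eqn:iso}
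(\ker R)^\perp/\ker R\;\cong\;(\ind R)^\perp/\ind R.
\end{equation}
The variety $\IG(b,V)$ of isotropic subspaces of dimension $b$ has
dimension
\begin{equation}\label{eqn:ig}
b(d-b)-\tbinom{b}{2}.
\end{equation}
By (\ref{eqn:iso}) and Witt's theorem, the set
$X_b:=\{R\in X~\vert~\dim\ker R=b\}$ is then a finite union of
$G\times G$-orbits of codimension $b^2$.

A subvariety $Z\subseteq G$ is \emph{well placed} if its closure
$\overline Z$ in $X$ satisfies
$$
\dim(\overline Z\cap O)\leq\dim(Z)-\codim(O)
$$
for each $G\times G$-orbit $O$ that it meets. By Kleiman's theorem, a
general $\widehat G$-translate of any subvariety of $X$ meets $G$ in a
well placed subvariety.

Let $\Gamma\subseteq G$ be the group of matrices $\diag(t,1,\ldots,1)$
in case (A), the group of rotations of a non-degenerate plane in case
(O), and the group of transvections along a vector in case (S). The
closure of $\Gamma$ is a line of $X$, and its boundary points lie in
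orbits of codimension one. Thus $\Gamma$ is well placed.

\subsection{Schubert classes and direct sums}
\label{subsec:sch}

Let $\rho$ be the partition $(m^m)$ in case (A), and $(d,d-1,\ldots,1)$
otherwise. The Schubert classes $\sigma_\lambda\in A^{|\lambda|}(X)$ and
$\sigma^\vee_\lambda\in A^{|\lambda|}(X^\vee)$ are indexed by the
partitions $\lambda\subseteq\rho$, assumed strict in cases (O) and (S).
On both varieties, $\rho$ gives the class of a point, and Poincar\'e
duality is given by the same involution $\lambda\mapsto\lambda^c$ of the
index set. We define
$$
\cF:A_p(X)\to A^p(X^\vee),\qquad
\cF(\zeta):=\sum_{|\lambda|=p}
\Big(\int_\zeta\sigma_\lambda\Big)\,\sigma^\vee_\lambda .
$$

Let $(F_\lambda,F^\vee_\lambda)$ be the pair of symmetric functions
$(s_\lambda,s_\lambda)$, $(P_\lambda,Q_\lambda)$ or
$(Q_\lambda,P_\lambda)$ in case (A), (O) or (S) respectively, and let
$\cR$ be the tautological subbundle on $X$. Substitute $c_p(\cR^*)$ for
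the elementary symmetric function $e_p$ in case (A), and for $Q_p$
otherwise. This defines a ring homomorphism, with rational coefficients,
which sends $F_\lambda$ to $\sigma_\lambda$ if $\lambda\subseteq\rho$
and to $0$ if not. This is Giambelli's formula in case (A), and a
theorem of Pragacz \cite[Sec.~6]{Pra91} in the other cases. Likewise,
the $F^\vee_\lambda$ represent the Schubert classes of $X^\vee$.

Fix $k\geq 2$. Taking direct sums gives a closed immersion
$$
\iota:X^k\to\bbX,\qquad
(R_1,\ldots,R_k)\mapsto R_1\oplus\cdots\oplus R_k,
$$
where $\bbX$ is a connected family of admissible subspaces of $U^k$. Let
$D\subset U^k$ be any admissible subspace; in case (O), assume that
$\dim(R\cap D)\equiv m \pmod 2$ for $R\in\bbX$. Put
$$
\Omega:=\{R\in\bbX~\vert~\dim(R\cap D)\geq m\}.
$$
This is the Schubert variety of $\bbX$ indexed by $\rho$. It has
codimension $n$, and it is Cohen--Macaulay by \cite{Ra85}.

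\begin{lemma}\label{lem:sum}
{\rm (i)} In $A^n(X^k)$ we have
\begin{equation}\label{eqn:sum}
\iota^*[\Omega]=\sum_{\lambda_1,\ldots,\lambda_k}
\Big(\int_{X^\vee}\sigma^\vee_{\lambda_1}\cdots\sigma^\vee_{\lambda_k}\Big)
\;\sigma_{\lambda_1}\times\cdots\times\sigma_{\lambda_k}.
\end{equation}

\noindent
{\rm (ii)} Let $R=R_1\oplus\cdots\oplus R_k\in\Omega$, and suppose that
the projection $R\cap D\to R_i$ is injective for some $i$. In case
{\rm (A)}, suppose the same of the projection of annihilators
$R^\perp\cap D^\perp\to R_i^\perp$. Then $\dim(R\cap D)=m$, the variety
$\Omega$ is nonsingular at $R$, and $\iota$ is transversal to $\Omega$
at that point.
\end{lemma}

\begin{proof}
(i) The tautological bundle of $\bbX$ pulls back to the direct sum of
those of the factors. By the Whitney formula, $\iota^*[\Omega]$ is
therefore the image of the function $F_\rho(x^1,\ldots,x^k)$ of $k$ sets
of variables. The Cauchy identities \cite[I.4, III.8]{Ma95} express
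$\sum_\lambda F_\lambda(x)F^\vee_\lambda(y)$ as a product over the
variables in $x$, whence
$$
\sum_\lambda F_\lambda(x^1,\ldots,x^k)\,F^\vee_\lambda(y)
=\prod_{i=1}^k\sum_{\lambda_i}F_{\lambda_i}(x^i)\,F^\vee_{\lambda_i}(y).
$$
Now take the coefficient of $F^\vee_\rho(y)$, which amounts to
integrating over $X^\vee$, and use that $A^*(X^k)$ has no torsion.

(ii) The space $H:=R\cap D$ has dimension $m$, since it embeds into
$R_i$. So $\Omega$ is nonsingular at $R$. According to the case, its
conormal space is
$$
H\otimes(R^\perp\cap D^\perp)\subset R\otimes R^\perp,\qquad
\Lambda^2H\subset\Lambda^2R,\qquad S^2H\subset S^2R.
$$
By assumption, it maps injectively to the cotangent space of the $i$-th
factor, which is $R_i\otimes R_i^\perp$, $\Lambda^2R_i$ or $S^2R_i$.
\end{proof}

\subsection{Composition of isotropic relations}
\label{subsec:comp}

For admissible subspaces $R_1,\ldots,R_k$ of $U$, we put
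\begin{equation}\label{eqn:H}
H:=\{(v_0,\ldots,v_k)\in V^{k+1}~\vert~v_0=v_k,\
(v_{i-1},v_i)\in R_i\text{ for all }i\}.
\end{equation}
In the rest of this subsection we are in case (O) or (S). Define the
successive composites by $C_0:=\Delta$ and
$$
C_i:=\{(u,w)~\vert~(u,v)\in C_{i-1}\text{ and }(v,w)\in R_i
\text{ for some }v\}.
$$
Put $A_i:=\ind C_i$ and $B_i:=\ker R_i$, with dimensions $a_i$ and
$b_i$, and
$$
c_i:=\dim(A_{i-1}\cap B_i),\qquad
y_i:=\dim(A_{i-1}^\perp\cap B_i)-c_i.
$$

\begin{lemma}\label{lem:comp}
Each $C_i$ is admissible. Moreover,
$$
a_i=a_{i-1}+y_i\quad\text{and}\quad
\dim(H)=c_1+\cdots+c_k+\dim(C_k\cap\Delta).
$$
\end{lemma}

\begin{proof}
If $I$ is an isotropic subspace and $L$ a maximal isotropic one, then
the image of $L\cap I^\perp$ in $I^\perp/I$ is maximal isotropic. Taking
$L=C_{i-1}\oplus R_i$ and $I=\{(0,v,v,0)\}$ in $U\oplus U$ gives the
first assertion. The isometry (\ref{eqn:iso}) attached to $C_{i-1}$
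identifies $\ker C_i/\ker C_{i-1}$ with the image of
$A_{i-1}^\perp\cap B_i$ in $A_{i-1}^\perp/A_{i-1}$, which has dimension
$y_i$. This gives the formula for $a_i$.

Let $N_i$ be the space of sequences $(v_0,\ldots,v_i)$ such that
$v_0=v_i=0$ and $(v_{j-1},v_j)\in R_j$ for $j\leq i$. The coordinate
$v_{i-1}$ maps $N_i$ onto $A_{i-1}\cap B_i$, with kernel $N_{i-1}$. So
$\dim(N_k)=c_1+\cdots+c_k$. Finally, $(v_0,v_k)$ maps $H$ onto
$C_k\cap\Delta$, with kernel $N_k$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $A\subset V$ be isotropic of dimension $a$. The set of those
$B\in\IG(b,V)$ such that $\dim(A\cap B)=c$ and
$\dim(A^\perp\cap B)=c+y$ is empty or has codimension
$$
c(d+1-a-b)+\tbinom{c}{2}+y(a-b+y).
$$
\end{lemma}

\begin{proof}
The subspace $N:=A\cap B$ of $A$ depends on $c(a-c)$ parameters. Then
$B/N$ ranges over an open subset of $\IG(b-c,N^\perp/N)$. By
(\ref{eqn:ig}), the first condition has codimension
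$$
b(d-b)-\tbinom{b}{2}-(b-c)(d-b-c)+\tbinom{b-c}{2}-c(a-c)
=c(d+1-a-b)+\tbinom{c}{2}.
$$
Next, consider the tuples of $b-c$ vectors of $N^\perp/N$ that are
linearly independent modulo $A/N$. Since the form is non-degenerate, the
map that records their pairings with each other and with $A/N$ is
smooth. Hence, on the variety of bases of the spaces $B/N$, the matrix
of $B/N\to(A/N)^*$ defines a smooth map. The second condition asks that
this matrix have a kernel of dimension $y$ and a cokernel of dimension
$a-b+y$. This has codimension $y(a-b+y)$.
\end{proof}

Finally, let $C\subset U$ be admissible. Then the Schubert variety
$\{R\in X~\vert~\dim(R\cap C)\geq j\}$ has codimension at least
$\binom{j}{2}$ in case (O), and $\binom{j+1}{2}$ in case (S). Thus, for
every $\nu\geq0$,
\begin{equation}\label{eqn:close}
\codim\{R\in X~\vert~\dim(R\cap C)\geq m-\nu\}
\;\geq\; n-\sum_{j=1}^\nu\max(d+1-j,0).
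\end{equation}
We will combine this with the inequality
\begin{equation}\label{eqn:ineq}
\nu(d+1-a)-\sum_{j=1}^\nu\max(d+1-j,0)\;\geq\;
-\tbinom{a}{2}+\max(\nu-a,0),
\end{equation}
valid for $0\leq a\leq d$. Indeed, the left-hand side is the sum of the
numbers $\min(j,d+1)-a$, which equal $j-a$ for $j\leq a$ and are
positive for $j>a$.

\section{The closure of the multiplication relation}

\subsection{A degeneracy locus}
\label{subsec:deg}

We return to all three cases, and consider
$$
M:=\{(g_1,\ldots,g_k)\in G^k~\vert~g_k\cdots g_1=1\}\cong G^{k-1}.
$$
In Subsec.~\ref{subsec:sch} we now take for $D$ the admissible subspace
of $U^k$ consisting of all vectors
\begin{equation}\label{eqn:D}
\big((v_0,v_1),(v_1,v_2),\ldots,(v_{k-1},v_0)\big).
\end{equation}
Then $(R_1\oplus\cdots\oplus R_k)\cap D$ is the space $H$ of
(\ref{eqn:H}). At a point of $G^k$, it is isomorphic to the space of
fixed vectors of $g_k\cdots g_1$. In particular, the parity assumption
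in case (O) holds. We put
$$
\Sigma:=\iota^{-1}(\Omega)\subseteq X^k,
$$
with its natural scheme structure.

\begin{lemma}\label{lem:int}
We have $\Sigma\cap G^k=M$ as schemes.
\end{lemma}

\begin{proof}
Equality as sets is clear. At a point of $M$, an element of $H$ is
determined by $v_0$. In case (A), the space $R^\perp\cap D^\perp$ has
the same description as $H$, with each $g_i$ replaced by its
contragredient. So Lemma \ref{lem:sum}(ii) applies, and $\Sigma$ is
nonsingular along $M$.
\end{proof}

\subsection{Estimates at infinity}
\label{subsec:est}

The position of $D$ with respect to the decomposition of $U^k$ is very
special, so that Kleiman's theorem gives no information on $\Sigma$. We
bound the dimension of its boundary directly, by two different
arguments.

\begin{proposition}\label{prop:A}
In case {\rm (A)}, the set $\Sigma\setminus G^k$ has codimension greater
than $n$ in $X^k$.
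\end{proposition}

\begin{proof}
We take indices modulo $k$, and put $K:=\bbC^m$. Let $\widetilde\Sigma$
consist of the points $(R_i)\in X^k$ together with linear maps
$f_i:K\to V$ such that the image of $(f_{i-1},f_i)$ is contained in
$R_i$, and the kernels $K_i:=\ker f_i$ have zero intersection. Such a
tuple $(f_i)$ is an injective map $K\to H$. So $\widetilde\Sigma$ maps
onto $\Sigma$, with fibers of dimension at least $m^2=n$. We stratify
$\widetilde\Sigma$ by the numbers
$$
p_i:=\dim(K_i),\qquad q_i:=\dim(K_{i-1}\cap K_i).
$$

The cotangent space to $\Gr(p_i,K)$ at $K_i$ consists of those
$\eta\in\End(K)$ such that $\im\eta\subseteq K_i\subseteq\ker\eta$. In
$\prod_j\Gr(p_j,K)$, the condition $\dim(K_{i-1}\cap K_i)=q_i$ defines a
nonsingular locally closed subvariety of codimension
$q_i(m-p_{i-1}-p_i+q_i)$. Its conormal vectors have components $\eta_i$
and $-\eta_i$ at the places $i-1$ and $i$, where
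$$
\im\eta_i\subseteq K_{i-1}\cap K_i,\qquad
K_{i-1}+K_i\subseteq\ker\eta_i.
$$
If a sum of such vectors over $i=1,\ldots,k$ vanishes, then all the
$\eta_i$ are equal. Their common image lies in $\bigcap_iK_i=0$. Thus
the $k$ conditions are transversal on the open set where
$\bigcap_iK_i=0$, and their codimensions add up.

Given $K_i$, the map $f_i$ depends on $m(m-p_i)$ parameters. Given all
the $f_i$, the space $R_i$ must contain a subspace of dimension $m-q_i$,
and so depends on $mq_i$ parameters. The dimension of a non-empty
stratum is therefore
\begin{multline*}
\sum_i\big(p_i(m-p_i)-q_i(m-p_{i-1}-p_i+q_i)+m(m-p_i)+mq_i\big)\\
=kn-\frac12\sum_i\big((p_{i-1}-q_i)^2+(p_i-q_i)^2\big).
\end{multline*}
This is less than $kn$, unless all the $K_i$ are equal. In that case
they are zero, and $R_i$ is the graph of $f_if_{i-1}^{-1}\in G$. Hence
$\dim(\Sigma\setminus G^k)<kn-n$.
\end{proof}

\begin{proposition}\label{prop:OS}
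In cases {\rm (O)} and {\rm (S)}, the set of points of $\Sigma$ having
exactly $s$ coordinates in the boundary has codimension at least $n+s/2$
in $X^k$.
\end{proposition}

\begin{proof}
Fix all the numbers $b_i$, $c_i$, $y_i$ of Subsec.~\ref{subsec:comp}.
This fixes $s$ and the $a_i$, and defines a constructible subset
$S\subseteq X^k$, which we assume non-empty. Put
$$
u_i:=b_i-y_i\geq c_i,\qquad a:=a_k=\sum_iy_i,\qquad\nu:=\sum_ic_i,
$$
and let $t$ be the number of indices such that $u_i>c_i$. If $b_i>0$,
then $y_i>0$ or $c_i>0$ or $u_i>c_i$. Hence
\begin{equation}\label{eqn:s}
s\leq a+\nu+t.
\end{equation}

We choose $R_1,\ldots,R_k$ one after the other. The map
$\ker:X_b\to\IG(b,V)$ is equivariant, and the components of its target
are $G$-orbits. So Lemma \ref{lem:pos} shows that, for given
$R_1,\ldots,R_{i-1}$, the conditions on $R_i$ have codimension
$$
\kappa_i=b_i^2+c_i(d+1-a_{i-1}-b_i)+\tbinom{c_i}{2}+y_i(a_{i-1}-u_i).
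$$
Substituting $b_i=u_i+y_i$ and $a_i=a_{i-1}+y_i$, we find
\begin{multline*}
\kappa_i=c_i(d+1-a_i)+\tbinom{a_i+1}{2}-\tbinom{a_{i-1}+1}{2}\\
+u_i(u_i-c_i)+u_iy_i+\tbinom{y_i}{2}+\tbinom{c_i}{2}.
\end{multline*}
As $a_i\leq a$, summing over $i$ gives
$$
\codim(S)\geq\nu(d+1-a)+\tbinom{a+1}{2}+t.
$$

By Lemma \ref{lem:comp}, a point of $S$ lies in $\Sigma$ if and only if
$\dim(C_k\cap\Delta)\geq m-\nu$. Let $g\in G$ act on $X^k$ by applying
$(1,g)$ to $R_k$. This action preserves $S$, and it replaces
$C_k\cap\Delta$ with a space isomorphic to the intersection of $C_k$ and
the graph of $g^{-1}$. Since $G$ is open in $X$, the set of those $g$
that move a given point of $S$ into $\Sigma$ satisfies the bound
(\ref{eqn:close}). Computing in two ways the dimension of
$\{(g,x)\in G\times S~\vert~gx\in\Sigma\}$, we obtain
$$
\codim(S\cap\Sigma)\geq\codim(S)+n-\sum_{j=1}^\nu\max(d+1-j,0).
$$
Now $a\leq m/2\leq d$, so that (\ref{eqn:ineq}) yields
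$$
\codim(S\cap\Sigma)\geq n+\max(a,\nu)+t.
$$
By (\ref{eqn:s}), this is at least $n+s/2$.
\end{proof}

\subsection{The class of the closure}
\label{subsec:class}

\begin{theorem}\label{thm:class}
The scheme $\Sigma$ is the closure of $M$ in $X^k$, with its reduced
structure. It is Cohen--Macaulay, and its class in $A^n(X^k)$ is
$$
[\overline M]=\sum_{\lambda_1,\ldots,\lambda_k}
\Big(\int_{X^\vee}\sigma^\vee_{\lambda_1}\cdots\sigma^\vee_{\lambda_k}\Big)
\;\sigma_{\lambda_1}\times\cdots\times\sigma_{\lambda_k}.
$$
\end{theorem}

\begin{proof}
Since $\bbX$ is nonsingular, every irreducible component of $\Sigma$ has
codimension at most $n$ in $X^k$. By Propositions \ref{prop:A} and
\ref{prop:OS}, every component meets $G^k$. So $\Sigma=\overline M$ as
sets, and $X^k$ meets $\Omega$ properly in $\bbX$. As $\Omega$ is
Cohen--Macaulay, local equations of $X^k$ form a regular sequence on
$\Omega$. Hence $\Sigma$ is Cohen--Macaulay, and
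$[\Sigma]=\iota^*[\Omega]$ by \cite[Prop.~7.1]{Fu98}. Being generically
reduced by Lemma \ref{lem:int}, the scheme $\Sigma$ is reduced. The
formula now follows from (\ref{eqn:sum}).
\end{proof}

\section{Enumerative consequences}

\subsection{Products of subvarieties}
\label{subsec:prod}

Let $Z_1,\ldots,Z_k$ be closed subvarieties of $G$ whose dimensions add
up to $p\leq n$. For general $g_1,\ldots,g_k\in G$, consider
$$
\mu:Z_1\times\cdots\times Z_k\to G,\qquad
(z_1,\ldots,z_k)\mapsto g_kz_k\cdots g_1z_1.
$$
If $\mu$ is generically finite onto its image, we define
$Z_k*\cdots*Z_1\in A_p(X)$ as the class of the closure of that image,
multiplied by the degree of $\mu$. Otherwise, we define it to be zero.

\begin{theorem}\label{thm:prod}
{\rm (i)} If $p=n$, then $\mu^{-1}(1)$ is finite and reduced, and
$$
\#\,\mu^{-1}(1)\;\leq\;
\int_{X^\vee}\cF(\overline{Z_1})\cdots\cF(\overline{Z_k}).
$$
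Equality holds if all the $Z_i$ are well placed.

\smallskip

\noindent
{\rm (ii)} If all the $Z_i$ are well placed, then for any $p\leq n$ we
have
$$
\cF(Z_k*\cdots*Z_1)=\cF(\overline{Z_k})\cdots\cF(\overline{Z_1}).
$$
\end{theorem}

\begin{proof}
(i) Let $Z$ be a general $(G\times G)^k$-translate of
$\overline{Z_1}\times\cdots\times\overline{Z_k}$. Adjacent translating
elements can be merged, and the relation defining $M$ is invariant under
conjugation. So $Z\cap M$ is identified with $\mu^{-1}(1)$ for general
$g_i$. It is finite and reduced by Kleiman's theorem in $G^k$. By
Theorem \ref{thm:class}, the right-hand side is the intersection number
of $Z$ and $\overline M$. The tangent bundle of $X^k$ is generated by
its sections, so every connected component of $Z\cap\overline M$
contributes non-negatively to this number \cite[Thm.~12.2]{Fu98}. This
proves the inequality.

Assume that the $Z_i$ are well placed, and let $O\neq G^k$ be one of the
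finitely many $(G\times G)^k$-orbits in $X^k$. Then
$$
\dim(Z\cap O)+\dim(\overline M\cap O)
\leq\big(n-\codim(O)\big)+(kn-n-1)<\dim(O).
$$
By Kleiman's theorem in $O$, the set $Z\cap\overline M\cap O$ is empty.
So equality holds.

(ii) Let $|\lambda|=p$, and let $W$ be a general $\widehat G$-translate
of the Schubert variety with class $\sigma_\lambda$. By Kleiman's
theorem, the integral of $\sigma_\lambda$ over $Z_k*\cdots*Z_1$ is the
number of points of $\mu^{-1}(W)$. The inversion of $G$ extends to $X$
by exchanging the summands of $U$. This automorphism permutes the
$G\times G$-orbits. It preserves $\cR$, and hence the Schubert classes.
So $Z_{k+1}:=(W\cap G)^{-1}$ is well placed, and
$\cF(\overline{Z_{k+1}})=\sigma^\vee_{\lambda^c}$. We apply (i) to
$Z_1,\ldots,Z_{k+1}$; the element $g_{k+1}$ only replaces $W$ with
another general translate. This gives
$$
\#\,\mu^{-1}(W)=\int_{X^\vee}
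\cF(\overline{Z_1})\cdots\cF(\overline{Z_k})\,\sigma^\vee_{\lambda^c},
$$
which is the coefficient of $\sigma^\vee_\lambda$ in
$\cF(\overline{Z_1})\cdots\cF(\overline{Z_k})$.
\end{proof}

The subgroup $\Gamma$ of Subsec.~\ref{subsec:rel} is well placed, and
$\cF(\overline\Gamma)=\sigma^\vee_1$ is the ample generator of the
Picard group of $X^\vee$. Hence:

\begin{corollary}\label{cor:lines}
Let $\Gamma_1,\ldots,\Gamma_n$ be general conjugates of $\Gamma$. Then a
general element of $G$ can be written as $z_n\cdots z_1$, with
$z_i\in\Gamma_i$, in exactly $\deg(X^\vee)$ ways.
\end{corollary}

These degrees are classical:
$$
\deg\Gr(m,2m)=(m^2)!\prod_{i=0}^{m-1}\frac{i!}{(m+i)!},\qquad
\deg\OG_d=\tbinom{d+1}{2}!\,\prod_{i=1}^d\frac{(i-1)!}{(2i-1)!},
$$
and $\deg\LG_d=2^{d(d-1)/2}\deg\OG_d$.

\begin{examples}
1) For $\SO(3)$ we recover the two systems of Euler angles of a rotation
with respect to three general axes. A general element of $\SO(5)$ is a
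product of rotations in ten given general planes in $768$ ways. For
$\GL(3)$ and $\Sp(4)$ the numbers are $42$ and $12$.

\smallskip

\noindent
2) In case (A), let $Z_i$ be a Schubert variety in general position
whose class is dual to $\sigma_{\lambda_i}$. The number of
factorizations is then the Littlewood--Richardson coefficient of
$s_{(m^m)}$ in $s_{\lambda_1}\cdots s_{\lambda_k}$.

\smallskip

\noindent
3) The inequality of Theorem \ref{thm:prod} can be strict. In $\GL(2)$,
take three copies of $\Gamma$ and the center. The closure of the center
is a conic through two fixed points of $G\times G$, and the bound is
$4$. But the problem reduces to that of Example 1 in
$\PGL(2)\cong\SO(3)$, and so has $2$ solutions.
\end{examples}

\subsection{Hinged chains in Euclidean space}
\label{subsec:arm}

Let $d\geq 2$ and $n=d(d+1)/2$. An \emph{arm} in $\bbR^d$ is a sequence
of rigid bodies, the first of which is fixed, where each body can turn
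relative to the preceding one about a \emph{hinge}, that is, an affine
subspace of codimension two. Let $\Gamma_i$ be the group of rotations
about the $i$-th hinge, counted from the free end, in a reference
configuration. The configurations in which the last body has undergone a
given motion $g$ correspond to the factorizations $g=z_n\cdots z_1$ with
$z_i\in\Gamma_i$. We count them in the complex group
$$
E:=\SO(d)\ltimes\bbC^d,
$$
which has dimension $n$. Real hinges and real motions are Zariski dense,
so the result applies to general real arms.

\begin{theorem}\label{thm:arm}
For $n$ general hinges, a general element of $E$ has exactly
$\deg\LG_d$ factorizations $z_n\cdots z_1$ with $z_i\in\Gamma_i$.
\end{theorem}

\begin{proof}
In this proof, $V$ is a non-degenerate quadratic space of dimension
$d+2$, and $e\in V$ is a non-zero isotropic vector. We identify $E$ with
the stabilizer of $e$ in $\SO(V)$, so that $e^\perp$ is the space of
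affine functions on $\bbC^d$. The groups of rotations about hinges are
the conjugates of $\Gamma=\SO(\Pi)$, where $\Pi\subset e^\perp$ is a
non-degenerate plane.

Let $\varepsilon:=(e,e)\in V\oplus V$, and let $X_e$ be the family of
maximal isotropic subspaces containing $\varepsilon$ to which $\Delta$
belongs. Passing to the quadratic space
$\varepsilon^\perp/\bbC\varepsilon$, of dimension $2d+2$, identifies
$X_e$ with $\OG_d$. The group $E$ is open in $X_e$, and the closure $L$
of $\Gamma$ is a line.

\smallskip

\emph{Step 1: the degeneracy locus.} Let $k=n$, let $D$ be given by
(\ref{eqn:D}), and put $I:=(\bbC\varepsilon)^n$. The image $D'$ of
$D\cap I^\perp$ in $I^\perp/I$ is maximal isotropic. For
$R=R_1\oplus\cdots\oplus R_n$ with $R_i\in X_e$, we have
$I\subseteq R\subseteq I^\perp$, whence
$$
(R/I)\cap D'=(H+I)/I\cong H/\bbC(e,\ldots,e).
$$
We apply Lemma \ref{lem:sum} to $\varepsilon^\perp/\bbC\varepsilon$ and
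$D'$, with $m=d+1$. The pull-back of $\Omega$ is the locus
$\Sigma_e\subseteq X_e^n$ where $\dim(H)\geq d+2$. Its intersection with
$E^n$ is defined by $g_n\cdots g_1=1$, and $\iota$ is transversal to
$\Omega$ there.

Let $Z$ be a general $(E\times E)^n$-translate of $L^n$. By
(\ref{eqn:sum}), the degree of $\iota^*[\Omega]$ on $Z$ is $\deg\LG_d$.
By Kleiman's theorem, $Z$ meets $\Sigma_e\cap E^n$ transversally, and
the points of this intersection are the factorizations to be counted. So
it suffices to show that $Z\cap\Sigma_e\subseteq E^n$.

Consider the variety $(E\times E\times L)^n$ of tuples
$(h_i,h_i',\ell_i)$, and put $R_i:=(h_i,h_i')\cdot\ell_i$. We show that
the locus where $\dim(H)\geq d+2$ and some $\ell_i$ is not in $\Gamma$
has codimension greater than $n$. Then it does not dominate
$(E\times E)^n$, as required.

\smallskip

\emph{Step 2: the open chain.} We use the notation of
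Subsec.~\ref{subsec:comp} for the space $V$, and fix all the numbers
$b_i$, $c_i$, $y_i$. This defines a subset $S$ of
$(E\times E\times L)^n$. Every $C_i$ contains $\varepsilon$, so that
$A_i\subset e^\perp$. If $\ell_i\in\Gamma$, then $b_i=c_i=y_i=0$.

Otherwise $\ell_i$ is one of two points, which is a condition of
codimension one. Then $\ker\ell_i$ is an isotropic line of $\Pi$, and
$B_i=h_i\ker\ell_i$. As $h_i$ varies, $B_i$ ranges over an $E$-orbit
$\mathcal B$ of dimension $d-1$. It is an affine line bundle over the
quadric $Q$ of isotropic lines in $e^\perp/\bbC e$, or over one of the
two points of $Q$ if $d=2$. We have $c_i+y_i\leq1$, and two cases
matter.

(a) If $c_i=1$, then $B_i\subseteq A_{i-1}$. This has codimension at
least $d-a_{i-1}$ in $\mathcal B$. So the conditions at step $i$ have
codimension at least $d+1-a_{i-1}$.

(b) If $y_i=1$, then $B_i$ is orthogonal to $A_{i-1}$ and not contained
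in it. We claim that this has codimension at least $a_{i-1}-1$ in
$\mathcal B$. Let $A'$ be the image of $A_{i-1}$ in $e^\perp/\bbC e$. It
is isotropic, of dimension $a_{i-1}$ or $a_{i-1}-1$. If
$A'^\perp\neq A'$, then $Q\cap\bbP(A'^\perp)$ has codimension $\dim(A')$
in $Q$, and the claim holds. If $A'^\perp=A'$, this codimension is
$\dim(A')-1$. But then $B_i\subseteq A_{i-1}+\bbC e$, which forces
$e\notin A_{i-1}$ and $\dim(A')=a_{i-1}$. This proves the claim. So the
conditions at step $i$ have codimension at least $\max(a_{i-1},1)$.

Put $a:=a_n$ and $\nu:=\sum_ic_i$. The first index such that
$\ell_i\notin\Gamma$ is of type (b), so that $a\geq1$. At the steps of
type (b), the number $a_{i-1}$ takes the values $0,1,\ldots,a-1$. Thus
$$
\codim(S)\geq\nu(d+1-a)+\tbinom{a}{2}+1.
$$

\smallskip

\emph{Step 3: closing the chain.} By Lemma \ref{lem:comp}, the condition
$\dim(H)\geq d+2$ means that $(C_n\cap\Delta)/\bbC\varepsilon$ has
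dimension at least $d+1-\nu$. The set $S$ is stable under left
multiplication of $h_n'$ by $E$. We argue as in the proof of Proposition
\ref{prop:OS}, using (\ref{eqn:close}) in $X_e\cong\OG_d$ and the
openness of $E$. The locus under consideration meets $S$ in codimension
at least
$$
\nu(d+1-a)+\tbinom{a}{2}+1+n-\sum_{j=1}^\nu\max(d+1-j,0)
$$
in $(E\times E\times L)^n$. Since $a\leq(d+2)/2\leq d$, this is at least
$n+1$ by (\ref{eqn:ineq}).
\end{proof}

\subsection{The canonical class of a closed chain}
\label{subsec:can}

Finally, we return to case (O), so that $G=\SO(d+1)$ is the complexified
group of motions of the $d$-dimensional sphere. Let $k>n$. For general
$g_i\in G$, the solutions of $g_kz_k\cdots g_1z_1=1$ in $\Gamma^k$ form
the configuration space of a general closed chain with $k$ hinges. Let
$Y$ be its closure in $\overline\Gamma{}^k\cong(\bbP^1)^k$, and let
$\eta_i$ be the pull-back to $Y$ of the class of a point of the $i$-th
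factor.

\begin{proposition}\label{prop:can}
The scheme $Y$ is normal and Cohen--Macaulay, of pure dimension $k-n$.
The product of any $k-n$ distinct classes $\eta_i$ has degree
$\deg\LG_d$, and
$$
2K_Y\sim 2(d-2)(\eta_1+\cdots+\eta_k).
$$
In particular, $K_Y$ is numerically trivial for $d=2$ and ample for
$d\geq3$.
\end{proposition}

\begin{proof}
Let $\Sigma^0\subseteq\Sigma$ be the open subset where at most two
coordinates lie in the boundary. By Proposition \ref{prop:OS}, its
complement has codimension at least two in $\Sigma$. At a point of
$\Sigma^0$, choose $i$ such that at most one $R_j$ with $j\neq i$ lies
in the boundary. If an element of $H$ satisfies $v_{i-1}=v_i=0$, then
going around the cycle in both directions shows that it is zero. By
Lemma \ref{lem:sum}(ii), the variety $\Sigma^0$ is nonsingular, the
spaces $H$ form a vector bundle $\cH$ of rank $d+1$ on it, and its
normal bundle in $X^k$ is $\Lambda^2\cH^*$.

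A line of $X$ consists of the subspaces containing a given isotropic
subspace of $U$ of dimension $m-2$. A general such subspace is the graph
of an isometry between non-degenerate subspaces of $V$. So, by Witt's
theorem, a general $\widehat G$-translate of $\overline\Gamma$ is a
$G\times G$-translate. We may therefore apply Kleiman's theorem for
$\widehat G^k$ to a general $(G\times G)^k$-translate $Z$ of
$\overline\Gamma{}^k$. The intersection $Z\cap\Sigma$ is proper, and
hence Cohen--Macaulay. Moreover, $Z\cap M$ is dense in it, and
$Z\cap\Sigma^0$ is a transversal intersection whose complement has
codimension at least two. Thus $Z\cap\Sigma$ is normal, and it is
identified with $Y$. The degrees are given by Theorem \ref{thm:class}.

On $Z\cap\Sigma^0$, the form on $U^k$ gives an exact sequence
$$
0\to\cH\to\bigoplus_{i=1}^k\cR_i\to D^*\otimes\cO\to\cH^*\to0,
$$
where $\cR_i$ is the tautological bundle of the $i$-th factor. Since
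$c_1(\cR^*)=2\sigma_1$, we get $2c_1(\cH^*)=2\sum_i\eta_i$. By
adjunction,
$$
K_Y=-2\sum_i\eta_i+c_1(\Lambda^2\cH^*)=-2\sum_i\eta_i+d\,c_1(\cH^*)
$$
on this open set. The asserted equivalence follows there, and it extends
to $Y$ by normality.
\end{proof}

\end{document}
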